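\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbf D}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\dd}{\mathfrak d}
\newcommand{\fb}{\mathfrak b}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Optimal operator error estimates for homogenization of periodic hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
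Let $B_\eps>0$ be a matrix elliptic second order operator in $L_2(\R^d;\CC^n)$ with lower order terms and $\eps$-periodic coefficients. For data in $H^2\times H^1$, the homogenization error for the system $\partial_t^2u_\eps=-B_\eps u_\eps$ is known to be $O(\eps(1+|t|))$. For each such operator we find all pairs $s\ge1$, $\gamma\ge0$ for which the error is $O(\eps(1+|t|)^\gamma)$ on $H^s\times H^{s-1}$. The criterion involves only the first $n$ band functions, which may cross arbitrarily. Without lower order terms, the $(H^\sigma\to L_2)$-error for the operator cosine has the exact order $\min\{1,\eps|t|^\gamma\}^{\sigma/(1+\gamma)}$ for $|t|\ge1$ and $0\le\sigma\le1+\gamma$. Here $\gamma\in[0,1]$ is a rational number determined by the operator, and every such number occurs.
\end{abstract}

\section*{Introduction}

This paper concerns operator error estimates for periodic hyperbolic systems in $\R^d$. Our starting point is the work of Yu.~Meshkova \cite{M}. We replace its main estimates by those which are optimal for the given operator.

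\subsection{Problem setting}
For a periodic function $\psi$ put $\psi^\eps(x)=\psi(x/\eps)$. As in \cite{M}, we consider the operators
$$
A_\eps=b(\D)^*g^\eps b(\D),\qquad
B_\eps=A_\eps+\sum_{j=1}^d\bigl(a_j^\eps D_j+D_j(a_j^\eps)^*\bigr)+Q^\eps>0
$$
in $L_2(\R^d;\CC^n)$, with effective operators $A^0$ and $B^0$. Let $u_\eps$ solve $\partial_t^2u_\eps=-B_\eps u_\eps$ with Cauchy data $(\phi,\psi)$, and let $u_0$ solve the same problem for $B^0$. We ask for which $s$ and $\gamma$
\begin{equation}\label{intro1}
\|(u_\eps-u_0)(t)\|_{L_2}+\|\partial_t(u_\eps-u_0)(t)\|_{H^{-1}}
\le C\eps(1+|t|)^\gamma\bigl(\|\phi\|_{H^s}+\|\psi\|_{H^{s-1}}\bigr).
\end{equation}
The main theorem of \cite{M} gives $(s,\gamma)=(2,1)$. Inequality \eqref{intro1} consists of four operator estimates. Two more, in $H^1$ and with a corrector, are proved in \cite{M}. We treat all six together.

\subsection{Main results}
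Let $\eta_\eps(\xi)$ be the largest difference between one of the first $n$ Bloch frequencies of $B_\eps$ at the quasimomentum $\xi$ and the corresponding frequency of $B^0$. Theorem~\ref{T1} states that, for $s\ge1$ and $\gamma\ge0$, each of the six estimates holds \emph{if and only if}
$$
\eta_\eps(\xi)\le C(\eps\jx^s)^{1/\gamma}\quad\text{whenever $\eps\jx^s$ is small}.
$$
Nothing is assumed about eigenvectors, multiplicities or crossings. The admissible pairs $(s,\gamma)$ form an unbounded convex polygon with rational vertices. Theorem~\ref{T2} says explicitly for which operators each of the values $s=2$ and $\gamma=1$ can be lowered.

For $A_\eps$ the answer is a single rational number $\gamma=\gamma_A\in[0,1]$. Unless $A_\eps=A^0$, for small $\eps$, $|t|\ge1$ and $0\le\sigma\le1+\gamma$ we have the two-sided estimate
\begin{equation}\label{intro2}
\|\cos(tA_\eps^{1/2})-\cos(t(A^0)^{1/2})\|_{H^\sigma\to L_2}
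\asymp\min\{1,\eps|t|^\gamma\}^{\sigma/(1+\gamma)}
\end{equation}
(Theorem~\ref{T3}). Every rational $\gamma\in[0,1]$ is attained by a layered medium in $\R^3$ with real coefficients (Theorem~\ref{T4}).

Our constants depend on the operator. Unlike those in \cite{M}, they are not expressed through norms of the coefficients. We also do not track the vanishing of the error at $t=0$.

\subsection{Survey}
The spectral approach to operator error estimates is due to M.~Sh.~Birman and T.~A.~Suslina \cite{BSu}. For $A_\eps$, the estimates with $(s,\gamma)=(2,1)$ were proved in \cite{BSu08} for the cosine and in \cite{M2} for the sine. In \cite{M} they were deduced for $B_\eps$ from the resolvent estimates of \cite{SuAA}, and their sharpness in $s$ was conjectured.

The closest work is that of M.~A.~Dorodnyi and T.~A.~Suslina \cite{DSu18,DSu20} on $A_\eps$. It is formulated in terms of the cubic threshold term $N(\theta)$ and its block-diagonal part $N_0(\theta)$ (see Subsection~\ref{bands}). If $N_0\not\equiv0$, they show that $(2,1)$ is sharp. They obtain the pair $(3/2,1/2)$ if $N\equiv0$, or if $N_0\equiv0$ and the relevant eigenvalue branches of the effective symbol do not meet. This pair is sharp if a fourth order coefficient is nonzero. These results do not decide the case where $N_0\equiv0$ and coupled branches meet, nor the case where the fourth order coefficients vanish. We settle both. In particular, $N_0\equiv0$ always gives a power improvement, but it does not imply the pair $(3/2,1/2)$.

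Parallel results for Schr\"odinger-type equations are in \cite{Su17,D2} and, with lower order terms, in \cite{D}. One can also gain accuracy or reach longer times by changing the approximation, through further correctors \cite{DSu23} or dispersive effective equations \cite{DLS,BG,ALR}. We keep the approximations of \cite{M}.

\subsection{Method}
As in \cite{BSu,SuAA}, scaling and the Floquet--Bloch decomposition reduce the problem to an analytic family of Hermitian matrices. Perturbation bounds for eigenvectors involve inverse spectral gaps and are not uniform near crossings. The new point is Proposition~\ref{key}: if the eigenvalues move by at most $\kappa$ while the parameter $r$ runs over $[0,\rho]$, then the unitary group changes by $O(r/\rho)$ up to the time $\kappa^{-1}$, whatever the gaps are. To prove it, we apply to the numerator of the resolvent a Bernstein-type inequality for analytic families. That inequality goes back to Bautin; see \cite{FY}. Rationality of the exponents comes from subanalytic geometry. The examples use the commutator trick familiar from the Chow--Rashevskii theorem and from high order Trotter formulas.

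\subsection{Plan of the paper}
Section~\ref{S1} collects definitions and standard facts. The results are stated in Section~\ref{S2}. Section~\ref{S3} deals with matrices, Section~\ref{S4} contains the proofs of the estimates, and Section~\ref{S5} contains the examples.

\subsection{Notation}
We write $\D=-i\nabla$ and $\jx=(1+|\xi|^2)^{1/2}$. The symbols $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the inner product and the norm in $\CC^n$, and $|X|$ is the operator norm of a matrix. A bar denotes the mean over the cell. The letters $c$, $C$ stand for positive constants, and $x\asymp y$ means $cy\le x\le Cy$. Eigenvalues $\lambda_j(X)$ are listed in nondecreasing order with multiplicities. For Hermitian $(n\times n)$-matrices we put
$$
\dist(X,Y)=\max_j|\lambda_j(X)-\lambda_j(Y)|,
$$
so that $\dist(X,Y)\le|X-Y|$ by Weyl's inequality.

\section{Preliminaries. Known results}\label{S1}

\subsection{The operators $A_\eps$ and $B_\eps$}
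Let $\Gamma\subset\R^d$ be a lattice with cell $\Omega$, dual lattice $\Gamma^*$ and first Brillouin zone $\Omega^*$. Let $r_0$ be the inradius of $\Omega^*$. All coefficients are $\Gamma$-periodic.

The symbol $b(\xi)=\sum b_j\xi_j$ is an $(m\times n)$-matrix of rank $n$ for $\xi\ne0$. The $(m\times m)$-matrix $g(x)$ is positive, and $g,g^{-1}\in L_\infty$. The $(n\times n)$-matrices $a_j$ belong to $L_\varrho(\Omega)$, where $\varrho=2$ for $d=1$ and $\varrho>d$ for $d\ge2$. The potential $Q$ is a measure with Hermitian values whose form is bounded on $H^1(\Omega;\CC^n)$, and $Q^\eps(E)=\eps^dQ(\eps^{-1}E)$. The operator $B_\eps$ is generated by the form
$$
\fb_\eps[u,u]=(g^\eps b(\D)u,b(\D)u)+2\operatorname{Re}\sum_j(a_j^\eps D_ju,u)+\int_{\R^d}\langle Q^\eps(dx)u,u\rangle
$$
on $H^1(\R^d;\CC^n)$, and $A_\eps$ is generated by its first term. We assume that
\begin{equation}\label{coer}
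\fb_\eps[u,u]\asymp\|u\|^2_{H^1(\R^d)},\qquad0<\eps\le1.
\end{equation}
This covers the class of \cite{M}. The term $\lambda Q_0$, which ensures \eqref{coer} there, is included in $Q$.

\subsection{The effective operator and the corrector}
Let $\Lambda$ and $\widetilde\Lambda$ be the periodic solutions with zero mean of
\begin{equation}\label{cell}
b(\D)^*g(b(\D)\Lambda+\mathbf 1_m)=0,\qquad b(\D)^*g\,b(\D)\widetilde\Lambda+\sum_jD_ja_j^*=0.
\end{equation}
For $\zeta=(k,\eps)\in\R^{d+1}$ put $U_1(\zeta)=\Lambda b(k)+\eps\widetilde\Lambda$ and
$$
L(\zeta)=b(k)^*\overline g\,b(k)+\eps\sum_jk_j\overline{a_j+a_j^*}+\eps^2\overline Q-\overline{(b(\D)U_1)^*g\,b(\D)U_1}.
$$
The effective operators are $B^0=L(\D,1)$ and $A^0=L(\D,0)$. Expanding the last term gives the formulas of \cite{SuAA,M}. Let $\Pi_\eps$ be the Fourier multiplier whose symbol is the indicator of $\Omega^*/\eps$, and let
$$
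K_\eps=(\Lambda^\eps b(\D)+\widetilde\Lambda^\eps)\Pi_\eps .
$$

\subsection{The direct integral}
We normalize the measure of $\Omega$ to one. Let $J:\CC^n\to L_2(\Omega;\CC^n)$ be the embedding as constants. Let $B(\zeta)$ be the operator generated by the form
\begin{align*}
\fb(\zeta)[u,u]={}&(g\,b(\D+k)u,b(\D+k)u)+2\eps\operatorname{Re}\sum_j(a_j(D_j+k_j)u,u)\\
&+\eps^2|\Omega|^{-1}\int_\Omega\langle Q(dx)u,u\rangle,\qquad u\in H^1_{\rm per}(\Omega;\CC^n),
\end{align*}
and put $A(k)=B(k,0)$. Scaling and the Gelfand transformation turn $B_\eps$ into the direct integral of the operators
$$
B_\eps(\xi)=\eps^{-2}B(\eps\xi,\eps),\qquad\xi\in\Omega^*/\eps .
$$
A multiplier $\Phi(\D)$ becomes $\Phi(\xi+\eps^{-1}\D)$, and $\eps K_\eps$ becomes $U_1(\eps\xi,\eps)J^*$. The norm of $H^\sigma(\R^d)$ corresponds to the fibre norm $\|u\|_\sigma=\|\langle\xi+\eps^{-1}\D\rangle^\sigma u\|$. The weight here equals $\jx$ on constants and is at least $\max\{\jx,r_0/\eps\}$ on the other Fourier modes. We have
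\begin{equation}\label{norms}
\|u\|_{-1}\le\jx^{-1}\|u\|,\qquad\|u\|_1\le C\eps^{-1}\|u\|_{H^1(\Omega)}.
\end{equation}
By \eqref{coer} and duality,
\begin{equation}\label{energy}
\|B_\eps(\xi)^{\sigma/2}u\|\asymp\|u\|_\sigma,\qquad\sigma=0,\pm1.
\end{equation}

\subsection{The first $n$ bands}\label{bands}
The following is a form of the usual threshold expansions; cf.\ \cite{BSu,BSu05,SuAA}. Write $\fb(\zeta)=\fb^{(0)}+\fb^{(1)}+\fb^{(2)}$, where $\fb^{(j)}$ is homogeneous of degree $j$ in $\zeta$.

\begin{lemma}\label{thr}
Near $\zeta=0$ there are a real-analytic Hermitian matrix $H(\zeta)$ and a real-analytic family $U(\zeta):\CC^n\to H^1_{\rm per}(\Omega;\CC^n)$ of $L_2$-isometries such that $B(\zeta)U(\zeta)=U(\zeta)H(\zeta)$. For $\eps\ge0$ the eigenvalues of $H(\zeta)$ are the first $n$ eigenvalues of $B(\zeta)$. Moreover, $L(\zeta)\ge c|\zeta|^2$ and
$$
\|U(\zeta)-J-U_1(\zeta)\|_{\CC^n\to H^1(\Omega)}\le C|\zeta|^2,\qquad H(\zeta)=L(\zeta)+N(\zeta)+O(|\zeta|^4),
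$$
where the cubic term $N$ is given by
\begin{equation}\label{N}
\langle Nv,v\rangle=\fb^{(1)}[U_1v,U_1v]+2\operatorname{Re}\fb^{(2)}[U_1v,Jv],\qquad v\in\CC^n .
\end{equation}
\end{lemma}

\begin{proof}
The operator $B(0)$ has compact resolvent, and its kernel consists of constants. The forms $\fb^{(j)}$ are bounded on $H^1_{\rm per}$. Hence, for small complex $\zeta$ and for $z$ on a small circle about $0$, the form $\fb(\zeta)-z$ defines an isomorphism of $H^1_{\rm per}$ onto its dual. So the Riesz projection $F(\zeta)$ is analytic as a map from $L_2$ to $H^1_{\rm per}$, and it has rank $n$. For real $\zeta$ put
$$
U=FJ(J^*FJ)^{-1/2},\qquad\langle Hv,v'\rangle=\fb(\zeta)[Uv,Uv'] .
$$
Since $J^*FJ=\mathbf 1_n-((I-F)J)^*(I-F)J=\mathbf 1_n+O(|\zeta|^2)$, the linear term $U'$ of $U$ has zero mean.

Consider the linear terms in the identity $\fb(\zeta)[Uv,u]=(UHv,u)$. The form $\fb^{(1)}$ vanishes on pairs of constants. Taking $u$ constant, we see that $H$ has no linear term. Therefore
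$$
\fb^{(0)}[U'v,u]+\fb^{(1)}[Jv,u]=0\quad\text{for all }u\in H^1_{\rm per}.
$$
By \eqref{cell}, $U'=U_1$. With this identity, the quadratic term of $\fb(\zeta)[Uv,Uv]$ becomes $\fb^{(2)}[Jv,Jv]-\fb^{(0)}[U_1v,U_1v]=\langle Lv,v\rangle$. In the cubic term the same identity cancels the contribution of the quadratic term of $U$, and \eqref{N} remains.

Finally, \eqref{energy} gives $H(\zeta)\ge c|\zeta|^2$ for $\eps>0$. Thus $L(\zeta)\ge c|\zeta|^2$ for $\eps>0$, and then for all $\zeta$ by continuity and evenness.
\end{proof}

Let $\mathbb S_+$ and $\mathbb S_0$ be the parts of the unit sphere $\mathbb S^d\subset\R^{d+1}$ where $\theta_{d+1}>0$ and $\theta_{d+1}=0$, respectively. Put
$$
N_0(\theta)=\sum_lP_l(\theta)N(\theta)P_l(\theta),
$$
where the $P_l(\theta)$ are the eigenprojections of $L(\theta)$. On $\mathbb S_0$ the matrices $L$, $N$, $N_0$ depend only on $A_\eps$, and they are those of \cite{DSu18,DSu20}.

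Fix $\delta<\min\{1,r_0\}$ so small that
\begin{equation}\label{S}
S(r,\theta)=\bigl(r^{-2}H(r\theta)\bigr)^{1/2}=\bigl(L(\theta)+rN(\theta)+O(r^2)\bigr)^{1/2}
\end{equation}
is real-analytic and uniformly positive definite near $[0,\delta]\times\mathbb S^d$. Put
$$
\dd(r,\theta)=\dist(S(r,\theta),S(0,\theta)),\qquad\Delta(\rho,\theta)=\max_{0\le r\le\rho}\dd(r,\theta).
$$
The function $\dd$ is Lipschitz, $\dd\le Cr$, and $\dd\asymp\dist(S(r,\theta)^2,L(\theta))$.

\subsection{Subanalytic sets}
We use the following facts from \cite{BM,DM}. Bounded sets that are defined by first order formulas from polynomials and from analytic functions restricted to compact boxes are subanalytic. This applies to the graph of $\dd$. A bounded nonnegative function of $r\in(0,\delta)$ with subanalytic graph either vanishes for small $r$ or is $\asymp r^\mu$ with a rational $\mu$. A compact subanalytic set is the image of a compact analytic manifold under an analytic map. An analytic function that vanishes identically on no component of a manifold has normal crossings after composition with a suitable proper surjective analytic map.

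\begin{lemma}\label{poly}
Let $\mathcal Z\subset(0,1]^3$ be subanalytic in $\R^3$, with coordinates $(u,y,\eps)$. There is a finite set of triples $(l_1,l_2,l_3)$ of nonnegative integers with the following properties. For $s,\gamma\ge0$, the function $u^sy^\gamma/\eps$ is bounded on $\mathcal Z$ if and only if $l_1s+l_2\gamma\ge l_3$ for all the triples. For each triple, $\mathcal Z$ contains a sequence with $u_\nu\asymp\nu^{-l_1}$, $y_\nu\asymp\nu^{-l_2}$, $\eps_\nu\asymp\nu^{-l_3}$.
\end{lemma}

\begin{proof}
Represent the closure of $\mathcal Z$ as the image of a compact manifold, and discard the components where $uy\eps\equiv0$. The image still contains $\mathcal Z$. Make $uy\eps$ normal crossings. Then, in each of finitely many charts, each of $u$, $y$, $\eps$ is a monomial times a unit. For every coordinate of every chart take the triple of its exponents. The inequalities for these triples are clearly sufficient for boundedness. Letting one coordinate tend to zero, with the others fixed and nonzero, gives the required sequence in the closure of $\mathcal Z$, and hence in $\mathcal Z$. These sequences show necessity.
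\end{proof}

\section{Problem setting. Main results}\label{S2}

\subsection{The error operators}
Let $p\in\{-1,0\}$ and $q\in\{-1,0,1\}$. Put $w=\cos$ if $p-q$ is even, $w=\sin$ if $p-q$ is odd, and $f(\lambda)=\lambda^{(p-q)/2}w(t\lambda^{1/2})$. Define
$$
\mathcal E_{pq}(\eps;t)=\begin{cases}f(B_\eps)-f(B^0),&q=-1,0,\\ f(B_\eps)-(I+\eps K_\eps)f(B^0),&q=1.\end{cases}
$$
The four operators with $q\le0$ are those of \cite[Theorem~2.1]{M}, and they make up \eqref{intro1}. The two with $q=1$ are the errors for $B_\eps^{-1/2}\sin(tB_\eps^{1/2})$ and $\cos(tB_\eps^{1/2})B_\eps^{-1}$ from \cite[Theorem~2.6]{M}. We study the estimate
\begin{equation}\label{main}
\|\mathcal E_{pq}(\eps;t)\|_{H^{\beta s+p}(\R^d)\to H^q(\R^d)}\le C\bigl(\eps(1+|t|)^\gamma\bigr)^\beta,\quad t\in\R,\ 0<\eps\le1,
\end{equation}
where $0<\beta\le1$. The principal case is $\beta=1$.

\subsection{The criterion}
Put
$$
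\eta_\eps(\xi)=\max_{1\le j\le n}\bigl|\lambda_j(B_\eps(\xi))^{1/2}-\lambda_j(L(\xi,1))^{1/2}\bigr|.
$$
For $\eps\jx\le\delta$, Lemma~\ref{thr} gives
\begin{equation}\label{dict}
\eta_\eps(\xi)=\jx\,\dd(r,\theta),\qquad r=\eps\jx,\quad\theta=(\xi,1)/\jx\in\mathbb S_+ .
\end{equation}

\begin{condition}\label{cond}
There are $c,C>0$ such that $\eta_\eps(\xi)\le C(\eps\jx^s)^{1/\gamma}$ whenever $\eps\jx^s\le c$. For $\gamma=0$ the right-hand side is understood to be zero.
\end{condition}

\begin{theorem}\label{T1}
Let $s\ge1$ and $\gamma\ge0$. The following are equivalent.

\noindent$1^\circ$. Condition~\textup{\ref{cond}} holds.

\noindent$2^\circ$. Estimate \eqref{main} holds for all six pairs $(p,q)$ and all $\beta\in(0,1]$.

\noindent$3^\circ$. Estimate \eqref{main} holds for one pair $(p,q)$ and one $\beta\in(0,1]$.
\end{theorem}

Let $\mathcal P\subset[1,\infty)\times[0,\infty)$ be the set of such pairs $(s,\gamma)$. The trivial bound $\dd\le Cr$ shows that $(2,1)\in\mathcal P$. This is the case treated in \cite{M}.

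For $1/2\le\gamma<1$ we shall also use the following explicit condition:
\begin{equation}\label{hold}
\begin{gathered}
|\langle N(\theta)\varphi,\psi\rangle|\le C|\lambda-\lambda'|^{1-\gamma}\\
\text{whenever }\ L(\theta)\varphi=\lambda\varphi,\quad L(\theta)\psi=\lambda'\psi,\quad|\varphi|=|\psi|=1 .
\end{gathered}
\end{equation}

\begin{theorem}\label{T2}
$1^\circ$. The set $\mathcal P$ is given by finitely many inequalities $l_1s+l_2\gamma\ge l_3$ with nonnegative integer coefficients. The least values $s_*$ and $\gamma_*$ of $s$ and $\gamma$ on $\mathcal P$ are therefore rational. Moreover, $(s_*,1)\in\mathcal P$.

\noindent$2^\circ$. Fix $t\ne0$, $s\ge1$ and $(p,q)$. Then $\|\mathcal E_{pq}(\eps;t)\|_{H^{s+p}\to H^q}=O(\eps)$ as $\eps\to0$ if and only if $s\ge s_*$.

\noindent$3^\circ$. We have $s_*<2$ if and only if $N_0=0$ on $\mathbb S_0$. We have $\gamma_*<1$ if and only if $N_0=0$ on $\mathbb S_+$. If both hold, then $(1+\gamma,\gamma)\in\mathcal P$ for some $\gamma<1$.

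\noindent$4^\circ$. Let $1/2\le\gamma<1$. Then $(1+\gamma,\gamma)\in\mathcal P$ if and only if \eqref{hold} holds uniformly in $\theta\in\mathbb S_+\cup\mathbb S_0$.
\end{theorem}

Thus the sharpness conjectured in \cite{M} holds, for all six estimates, exactly for those operators for which $N_0\not\equiv0$ on $\mathbb S_0$. Such operators exist; see \cite{DSu18} or Theorem~\ref{T4}.

\begin{example}
Let $n=1$ and $A_\eps=-\operatorname{div}g^\eps\nabla$ with real $g$, and let the lower order terms be arbitrary. The first eigenvalue of $A(k)$ is even in $k$, so $N=0$ on $\mathbb S_0$. Then $|N(\theta)|\le C|\theta_{d+1}|$, and $\eta_\eps(\xi)\le C(\eps\jx+\eps^2\jx^3)$ by \eqref{S} and \eqref{dict}. Hence $(3/2,1)\in\mathcal P$, and all six estimates of \cite{M} gain half a derivative.
\end{example}

\subsection{The exact order of the error without lower order terms}
Put
$$
\Theta(r)=\max_{|k|=r}\,\max_{1\le j\le n}|\lambda_j(A(k))-\lambda_j(L(k,0))| .
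$$
For small $r$ this function is subanalytic, and $\Theta(r)\asymp r^2\max_{\theta\in\mathbb S_0}\dd(r,\theta)$. So either $\Theta(r)=0$ for small $r$, or $\Theta(r)\asymp r^{2+\mu}$ with a rational $\mu\ge1$. We put $\gamma_A=0$ in the first case and $\gamma_A=1/\mu$ in the second.

\begin{theorem}\label{T3}
$1^\circ$. Let $\gamma=\gamma_A$ and $0\le\sigma\le1+\gamma$. For $t\in\R$ and $0<\eps\le1$ we have
\begin{equation}\label{law}
\|\cos(tA_\eps^{1/2})-\cos(t(A^0)^{1/2})\|_{H^\sigma\to L_2}\le C\min\{1,\eps(1+|t|)^\gamma\}^{\sigma/(1+\gamma)} .
\end{equation}
If $A_1\ne A^0$, there is $\eps_0>0$ such that the reverse inequality, with another constant, holds for $|t|\ge1$ and $\eps\le\eps_0$. The reverse inequality is valid for every $\sigma\ge0$.

\noindent$2^\circ$. For $B_\eps=A_\eps+I$ we have $\mathcal P=[1+\gamma_A,\infty)\times[\gamma_A,\infty)$.

\noindent$3^\circ$. We have $\gamma_A<1$ if and only if $N_0=0$ on $\mathbb S_0$. For $1/2\le\gamma<1$, we have $\gamma_A\le\gamma$ if and only if \eqref{hold} holds uniformly in $\theta\in\mathbb S_0$.
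\end{theorem}

So the $(H^{3/2}\to L_2)$-estimate of \cite{DSu18,DSu20} holds if and only if $|\langle N\varphi,\psi\rangle|^2\le C|\lambda-\lambda'|$ on $\mathbb S_0$. The next statement covers plane elasticity.

\begin{corollary}
Let $d=n=2$ and $N_0=0$ on $\mathbb S_0$. Then $\gamma_A\le1/2$, whether or not the eigenvalues of $L(\theta)$ cross.
\end{corollary}

\begin{proof}
The gap between the eigenvalues is twice the norm of the traceless part of $L(\theta)$, whose entries are binary quadratic forms. So either the gap vanishes identically on $\mathbb S_0$, or it has finitely many zeros, each of order at most two. At a zero we have $N=N_0=0$. Since $N$ is Lipschitz, \eqref{hold} holds with $\gamma=1/2$.
\end{proof}

For general $d$ and $n$ there is no such jump from $1$ to $1/2$.

\begin{theorem}\label{T4}
Let $\gamma\in[0,1]$ be rational. For some $n$ there is an operator $A_\eps=-\operatorname{div}g^\eps\nabla\ne A^0$ in $L_2(\R^3;\CC^n)$ with $\gamma_A=\gamma$. The matrix $g$ can be chosen real, piecewise constant and dependent only on $x_1$.
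\end{theorem}

\section{Analytic families of Hermitian matrices}\label{S3}

\subsection{A Bernstein-type inequality}
The following lemma is of a known type (cf.\ \cite{FY}). We prove the version that we need.

\begin{lemma}\label{bautin}
Let $Y\subset\R^l$ be compact, and let $F(r,y)$ be a complex-valued real-analytic function near $\{0\}\times Y$. There are $\rho_0,C>0$ such that, for all $y\in Y$, the function $F(\cdot,y)$ is holomorphic for $|r|\le2\rho_0$ and
$$
\max_{r\in\CC,\ |r|\le2\rho}|F(r,y)|\le C\max_{0\le r\le\rho}|F(r,y)|,\qquad0<\rho\le\rho_0 .
$$
\end{lemma}

\begin{proof}
By compactness we may work near one point $y_0$. Write $F=\sum_jF_j(y)r^j$. The ring of germs of analytic functions at $(0,y_0)$ is Noetherian and local. Hence the ideal $\mathcal I$ generated by all the $F_j$ is generated by some $F_0,\dots,F_\nu$. The germ $\sum_{j>\nu}F_jr^{j-\nu-1}$ lies in $\mathcal I+(r^i)$ for every $i$, so it lies in $\mathcal I$ by Krull's intersection theorem. Thus, near $(0,y_0)$,
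$$
F(r,y)=\sum_{j\le\nu}F_j(y)r^j+r^{\nu+1}\sum_{j\le\nu}F_j(y)G_j(r,y)
$$
with bounded holomorphic $G_j$. Put $\Sigma=\sum_{j\le\nu}|F_j(y)|\rho^j$. For $|r|\le2\rho$ the first sum is at most $2^\nu\Sigma$ in modulus, and the second term is at most $C\rho\Sigma$. By the equivalence of norms on polynomials of degree at most $\nu$, the maximum modulus of the first sum on $[0,\rho]$ is at least $c\Sigma$. The claim follows for small $\rho$.
\end{proof}

\subsection{Eigenvalues control eigenvectors}
Let $S$ be the family \eqref{S}. In this and the next subsection all constants are independent of $\theta\in\mathbb S^d$, and we omit $\theta$.

\begin{proposition}\label{key}
There are $\rho_0\in(0,\delta/2]$ and $C_1,C_2>0$ such that the following holds for $0<\rho\le\rho_0$.

\noindent$1^\circ$. Let $\kappa>0$, $\kappa\ge\Delta(\rho)$ and $0\le r\le\rho$. Let $S(0)\varphi=\lambda\varphi$ and $S(r)\psi=\lambda'\psi$, where $|\varphi|=|\psi|=1$. Then
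\begin{equation}\label{overlap}
|\langle\varphi,\psi\rangle|\min\{1,|\lambda-\lambda'|/\kappa\}\le C_1r/\rho .
\end{equation}

\noindent$2^\circ$. We have $\Delta(2\rho)\le C_2\Delta(\rho)$.
\end{proposition}

\begin{proof}
Put $\chi(r)=\det(S(r)-z)$.

$1^\circ$. Since $|\lambda-\lambda'||\langle\varphi,\psi\rangle|\le|S(r)-S(0)|\le Cr$, we may assume that $\kappa\le1$. Then $z=\lambda+i\kappa$ stays in a fixed compact set. For $r\in[0,\rho]$ the numbers $|\lambda_j(S(r))-z|$ and $|\lambda_j(S(0))-z|$ are at least $\kappa$ and differ by at most $\kappa$. Therefore
\begin{equation}\label{det}
2^{-n}|\chi(0)|\le|\chi(r)|\le2^n|\chi(0)|,\qquad0\le r\le\rho .
\end{equation}
Let $R(r)=(S(r)-z)^{-1}-(S(0)-z)^{-1}$, and consider
$$
F(r)=\chi(0)\chi(r)R(r)=\chi(0)\operatorname{adj}(S(r)-z)-\chi(r)\operatorname{adj}(S(0)-z).
$$
The entries of $F$ are analytic in $(r,\theta,z)$, real $z$ included, and $F(0)=0$. On $[0,\rho]$ we have $|R|\le2/\kappa$, so $|F|\le2^{n+1}|\chi(0)|^2/\kappa$ there. Lemma~\ref{bautin} with $y=(\theta,z)$ and the Schwarz lemma give $|F(r)|\le C(r/\rho)|\chi(0)|^2/\kappa$. By \eqref{det}, $\kappa|R(r)|\le Cr/\rho$. It remains to note that
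$$
\kappa|\langle R(r)\varphi,\psi\rangle|=\frac{|\lambda-\lambda'|}{(|\lambda-\lambda'|^2+\kappa^2)^{1/2}}\,|\langle\varphi,\psi\rangle| .
$$

$2^\circ$. Let $\kappa>\Delta(\rho)$ and $K\ge1$. Take a real $z$ with $|z|\le\sup|S|$ at distance at least $K\kappa$ from the spectrum of $S(0)$. On $[0,\rho]$ we have
$$
|\chi(r)/\chi(0)-1|\le(1+1/K)^n-1\le2^n/K .
$$
Lemma~\ref{bautin}, applied to $\chi(r)-\chi(0)$, gives the bound $C/K$ on $[0,2\rho]$. Fix $K>C$. Then $\chi(r)\ne0$ on $[0,2\rho]$. So for these $r$ the spectrum of $S(r)$ stays in the $K\kappa$-neighbourhood of the spectrum of $S(0)$. By continuity, each $\lambda_j(S(r))$ stays in one component of this neighbourhood. Hence $\Delta(2\rho)\le2nK\kappa$, and we let $\kappa\downarrow\Delta(\rho)$.
\end{proof}

For $w=\cos$ or $w=\sin$ and $T\ge0$ put
$$
e(T,r,\theta)=\bigl|w(TS(r,\theta))-w(TS(0,\theta))\bigr|\le2 .
$$
Since $|e^{iX}-e^{iY}|\le|X-Y|$ for Hermitian matrices, we have
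\begin{equation}\label{lip}
|e(T,r,\theta)-e(T,r',\theta')|\le CT(|r-r'|+|\theta-\theta'|).
\end{equation}

\begin{corollary}\label{upper}
If $0<\rho\le\rho_0$ and $T\Delta(\rho,\theta)\le1$, then $e(T,r,\theta)\le Cr/\rho$ for all $r\in[0,\delta]$.
\end{corollary}

\begin{proof}
We may assume that $r\le\rho$ and $T>0$. The entries of the difference between the two eigenbases are $(w(T\lambda')-w(T\lambda))\langle\varphi,\psi\rangle$. Apply \eqref{overlap} with $\kappa=1/T$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{pair}
Hermitian $(n\times n)$-matrices $X$ and $Y$ have unit eigenvectors $\varphi$ and $\psi$, with eigenvalues $\lambda$ and $\lambda'$, such that $|\langle\varphi,\psi\rangle|\ge1/n$ and $|\lambda-\lambda'|\ge\dist(X,Y)$.
\end{lemma}

\begin{proof}
Let $\{\varphi_i\}$ and $\{\psi_l\}$ be ordered orthonormal eigenbases. By symmetry, assume that $\lambda_j(Y)-\lambda_j(X)=\dist(X,Y)$. The spans of $\varphi_1,\dots,\varphi_j$ and of $\psi_j,\dots,\psi_n$ have a common unit vector $v$. Expanding $1=\langle v,v\rangle$ in the two bases, we find $i\le j\le l$ with $|\langle\varphi_i,\psi_l\rangle|\ge1/n$.
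\end{proof}

We call $(r,\theta)$ a \emph{record point} if $\dd(r,\theta)=\Delta(r,\theta)>0$.

\begin{lemma}\label{lower}
There are $\delta_1,c_1,c_2,C_3>0$ with the following property. Let $(r,\theta)$ be a record point with $r\le\delta_1$, let $\dd=\dd(r,\theta)$, and let $0<T\le c_1/\dd$. Then $e(T',r,\theta)\ge c_2T\dd$ for some $T'\in[T,T+C_3]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{pair} to $S(0)$ and $S(r)$. Fix $K=2^l>nC_1$, and let $K\delta_1\le\rho_0$. Inequality \eqref{overlap} with $\rho=Kr$ and $\kappa=\Delta(Kr)$ forces $|\lambda-\lambda'|<\kappa$. By Proposition~\ref{key}($2^\circ$),
$$
\dd\le|\lambda-\lambda'|\le C_2^l\dd .
$$
We have
$$
|w(T'\lambda)-w(T'\lambda')|=2\,\bigl|w'(T'(\lambda+\lambda')/2)\bigr|\,\bigl|\sin(T'(\lambda-\lambda')/2)\bigr| .
$$
Since $\lambda+\lambda'\ge c$, the factor with $w'$ equals $1$ for some $T'\in[T,T+C_3]$. Recall that $\dd\le Cr$. For small $c_1$ and $\delta_1$ we get $T'|\lambda-\lambda'|\le C_2^l(c_1+C_3\dd)\le\pi$. Hence $e(T',r,\theta)\ge2T\dd/(\pi n)$.
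\end{proof}

\subsection{Linear perturbations}
Let $X$ and $V$ be Hermitian, and let $V_0=\sum P_lVP_l$, where the $P_l$ are the eigenprojections of $X$. There is an anti-Hermitian $Y$ with $V+[Y,X]=V_0$. Conjugation by $e^{rY}$ shows that, for Hermitian $X'$, $V'$ near $X$, $V$,
$$
\dist(X'+rV',X'+rV_0)\le Cr\,(r+|X'-X|+|V'-V|),
$$
where $C$ depends on $X$ and $V$. In particular,
\begin{equation}\label{first}
\dist(X+rV,X)=r|V_0|+O(r^2),\qquad r\downarrow0 .
\end{equation}
For the family \eqref{S}, a fixed $\theta_0$ and small $r$, we obtain
\begin{align}
N_0(\theta_0)\ne0\ &\Longrightarrow\ \dd(r,\theta_0)\ge cr,\label{Nne}\\
N_0(\theta_0)=0\ &\Longrightarrow\ \dd(r,\theta)\le Cr\,(r+|\theta-\theta_0|).\label{Nzero}
\end{align}

\begin{lemma}\label{holder}
Let $(X,V)$ run over a bounded set of pairs of Hermitian $(n\times n)$-matrices, and let $0<\alpha\le1/2$. The following are equivalent, with constants uniform over the set.

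\noindent$1^\circ$. $\dist(X+rV,X)\le Cr^{1/(1-\alpha)}$ for $0\le r\le1$.

\noindent$2^\circ$. $|\langle V\varphi,\psi\rangle|\le C|\lambda-\lambda'|^\alpha$ for all unit eigenvectors $\varphi$, $\psi$ of $X$ with eigenvalues $\lambda$, $\lambda'$.
\end{lemma}

\begin{proof}
Let $\{\varphi_i\}$ be an ordered orthonormal eigenbasis of $X$.

Assume $2^\circ$. Take a unit vector $v=\sum_{i\le j}v_i\varphi_i$, and put $h_i=\lambda_j(X)-\lambda_i(X)$. Then $|\langle V\varphi_i,\varphi_l\rangle|\le C(h_i^\alpha+h_l^\alpha)$ for $i,l\le j$. Since $|v_i|\le|v_i|^{2\alpha}$,
$$
\langle(X+rV)v,v\rangle-\lambda_j(X)\le\sum_{i\le j}\bigl(-h_i|v_i|^2+Cr(h_i|v_i|^2)^\alpha\bigr)\le Cr^{1/(1-\alpha)} .
$$
The minimax principle bounds $\lambda_j(X+rV)-\lambda_j(X)$ from above. The same argument for $(-X,-V)$ bounds it from below.

Assume $1^\circ$. By \eqref{first}, $V_0=0$, which settles the case $\lambda=\lambda'$. Let $h=\lambda'-\lambda>0$ and $a=|\langle V\varphi,\psi\rangle|$. If $a\le h$, the claim follows from boundedness. Let $a>h$, and choose the basis so that $\varphi=\varphi_i$ and $\psi=\varphi_l$, where $i<l$. By Ky Fan's principle, the sum of the first $i$ eigenvalues of $X+rV$ does not exceed its trace over the span of $\varphi_1,\dots,\varphi_{i-1}$ and any unit vector of $\operatorname{span}\{\varphi,\psi\}$. Minimizing over this vector and using $V_0=0$, we get
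$$
(h^2/4+r^2a^2)^{1/2}-h/2\le n\dist(X+rV,X).
$$
For $r=h/a$ this gives $h\le C(h/a)^{1/(1-\alpha)}$, that is, $a\le Ch^\alpha$.
\end{proof}

\section{Proofs of the estimates}\label{S4}

In Subsections~\ref{red}--\ref{pT2}, the variables $r$ and $\theta$ are related to $\eps$ and $\xi$ by \eqref{dict}.

\subsection{Reduction to matrices}\label{red}

\begin{proposition}\label{reduction}
Let $\sigma\ge0$, $0<\eps\le1$, $t\in\R$, and put $e_\xi=e(|t|\jx,r,\theta)$. Then
\begin{align}
\|\mathcal E_{pq}(\eps;t)\|_{H^{\sigma+p}\to H^q}&\le C\eps^{\min\{\sigma,1\}}+C\sup_{\eps\jx<\delta}\jx^{-\sigma}e_\xi,\label{redup}\\
\|\mathcal E_{pq}(\eps;t)\|_{H^{\sigma+p}\to H^q}&\ge c\jx^{-\sigma}(e_\xi-Cr)\quad\text{if }\eps\jx<\delta .\label{redlow}
\end{align}
The constants do not depend on $\eps$, $t$ or $\xi$.
\end{proposition}

\begin{proof}
The norm is the essential supremum of the norms of the fibres $\mathcal E(\xi)$. By \eqref{energy},
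\begin{equation}\label{fb}
\|f(B_\eps(\xi))u\|_q\le C\|u\|_p .
\end{equation}
The same holds for $B^0$, because $L(\xi,1)\asymp\jx^2$. By \eqref{norms}, $\|U_1v\|_1\le C\jx|v|$. Hence $\|\mathcal E(\xi)u\|_q\le C\|u\|_p$. If $u$ is orthogonal to constants, or if $\eps\jx\ge\delta$, then $\|u\|_p\le C\eps^\sigma\|u\|_{\sigma+p}$.

It remains to consider $\mathcal E(\xi)J$ for $r<\delta$. Put $h=\jx^2S(r,\theta)^2$, $h_0=\jx^2S(0,\theta)^2=L(\xi,1)$ and $U=U(r\theta)$. Then $B_\eps(\xi)U=Uh$. Let $J'=J$ for $q\le0$ and $J'=J+U_1(r\theta)$ for $q=1$. We have
\begin{equation}\label{ident}
\mathcal E(\xi)J=f(B_\eps(\xi))(J-U)+(U-J')f(h_0)+U\bigl(f(h)-f(h_0)\bigr).
\end{equation}
We estimate the three terms as maps from $\CC^n$ to the fibre with the norm $\|\cdot\|_q$, using Lemma~\ref{thr} and \eqref{norms}.

By \eqref{fb}, the first term has norm at most $Cr\jx^p$. The norm of $U-J'$ is at most $Cr\jx^q$. For $q=1$ this uses $\eps^{-1}r^2=r\jx$. Since $|f(h_0)|\le C\jx^{p-q}$, the second term also has norm at most $Cr\jx^p$.

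For the third term, \eqref{energy} gives $\|Uv\|_q\asymp|h^{q/2}v|\asymp\jx^q|v|$. Also
$$
f(h)-f(h_0)=h^{(p-q)/2}\bigl(w(th^{1/2})-w(th_0^{1/2})\bigr)+O(r\jx^{p-q}).
$$
So the norm of \eqref{ident} lies between $c\jx^p(e_\xi-Cr)$ and $C\jx^p(e_\xi+r)$. Now $\|Jv\|_{\sigma+p}=\jx^{\sigma+p}|v|$ and $r\jx^{-\sigma}\le\eps^{\min\{\sigma,1\}}$. This proves \eqref{redup}. It also proves \eqref{redlow} for almost every $\xi$, and hence for every $\xi$ by continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Assume $1^\circ$. Fix $\xi$ and $t$, and put $\eps_*=c_*\jx^{-s}(1+|t|)^{-\gamma}$. If the constant $c_*\le\rho_0$ is small enough, Condition~\ref{cond} gives $\eta_{\eps'}(\xi)\le(1+|t|)^{-1}$ for all $\eps'\le\eps_*$. Put $\rho=\eps_*\jx$. Then $\rho\le\rho_0$ because $s\ge1$, and $|t|\jx\Delta(\rho,\theta)\le1$ by \eqref{dict}. Corollary~\ref{upper} gives
$$
e_\xi\le C\min\{1,\eps/\eps_*\}\le C\bigl(\eps\jx^s(1+|t|)^\gamma\bigr)^\beta .
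$$
Now \eqref{redup} with $\sigma=\beta s$ yields $2^\circ$. Clearly, $2^\circ$ implies $3^\circ$.

Assume $3^\circ$. Let $\eps\jx^s\le c_*$ with a small $c_*$, and suppose that $\eta=\eta_\eps(\xi)>0$. Choose $\eps'\in(0,\eps]$ maximizing $\eta_{\eps'}(\xi)$. Then $(\eps'\jx,\theta)$ is a record point, and $\dd\ge\eta/\jx$ there. Apply Lemma~\ref{lower} with $T=c_1/\dd$, and put $t=T'/\jx$. Then $t\le C/\eta$, and $e_\xi\ge c_1c_2$ for the parameters $\eps'$, $t$. For small $c_*$, comparing \eqref{redlow} with \eqref{main} gives
$$
c\le\eps\jx^s(1+C/\eta)^\gamma,
$$
where $c$ and $C$ do not depend on $c_*$. If $\gamma=0$ and $c_*<c$, this is impossible, so $\eta=0$. If $\gamma>0$ and $c_*$ is small, it forces $\eta\le1$, and then $\eta^\gamma\le C\eps\jx^s$. This proves $1^\circ$.\qed

\subsection{Proof of Theorem~\ref{T2}}\label{pT2}
$1^\circ$. Let $\mathcal Z$ be the set of points
$$
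(u,y,\eps)=\bigl(\jx^{-1},\min\{1,\eta_\eps(\xi)\},\eps\bigr),\qquad\eps\jx\le\delta,\quad\eta_\eps(\xi)>0 .
$$
By \eqref{dict}, $u=\theta_{d+1}$, $y=\min\{1,\dd/u\}$ and $\eps=ru$, so $\mathcal Z$ is subanalytic. Condition~\ref{cond} is equivalent to the boundedness of $u^sy^\gamma/\eps$ on $\mathcal Z$. Indeed, this function is automatically bounded where $\eps\jx^s\ge c$, and its boundedness forces $y^\gamma<1$ where $\eps\jx^s$ is small. Lemma~\ref{poly} now gives the inequalities defining $\mathcal P$. It follows that $s_*$ is the largest of $1$ and the ratios $l_3/l_1$ over the triples with $l_2=0<l_1$. Likewise, $\gamma_*$ is the largest of $0$ and the ratios $l_3/l_2$ over the triples with $l_1=0<l_2$.

Since $(s_*,\gamma)\in\mathcal P$ for some $\gamma$, we have $\eta_\eps(\xi)\le1$ for $\eps\le\eps_*=c\jx^{-s_*}$. Apply \eqref{overlap} with $\rho=\eps_*\jx$ and $\kappa=\jx^{-1}$ to the vectors of Lemma~\ref{pair}. We get $\min\{1,\eta_\eps(\xi)\}\le C\eps/\eps_*$, so $(s_*,1)\in\mathcal P$.

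$2^\circ$. Sufficiency follows from Theorem~\ref{T1}. Let $1\le s<s_*$. The triple that determines $s_*$ gives a sequence of points $(\eps,\xi)$ with
$$
\eta_\eps(\xi)\ge c_0>0,\qquad|\xi|\to\infty,\qquad\eps\jx^s\to0 .
$$
Put $\kappa=\min\{c_0,c_1/|t|\}$, and decrease each $\eps$ to the least value at which $\eta_\eps(\xi)=\kappa$. Then $(r,\theta)$ is a record point. Lemma~\ref{lower} with $T=|t|\jx$ gives $e(T',r,\theta)\ge c_2|t|\kappa$.

Choose $\xi'$ on the ray through $\xi$ with $|t|\langle\xi'\rangle=T'$. Then $\langle\xi'\rangle-\jx=O(1)$. The point $(r',\theta')$ corresponding to $(\eps,\xi')$ satisfies $r'-r=O(\eps)$ and $\theta'-\theta=O(\jx^{-2})$. By \eqref{lip}, $e_{\xi'}\ge c_2|t|\kappa-o(1)$. By \eqref{redlow}, along our sequence
$$
\eps^{-1}\|\mathcal E_{pq}(\eps;t)\|_{H^{s+p}\to H^q}\ge c\,(\eps\jx^s)^{-1}\to\infty .
$$

$3^\circ$. If $s_*=2$, Lemma~\ref{poly} gives a sequence with $y\asymp1$ and $\eps\asymp u^2\to0$. Along it $r\asymp u\to0$ and $\dd\ge cr$. By \eqref{Nzero}, $N_0\ne0$ at a limit point of the directions $\theta$, and this point lies in $\mathbb S_0$. If $\gamma_*=1$, we get a sequence with $u\asymp1$ and $y\asymp\eps\to0$. Again $r\to0$ and $\dd\ge cr$, and now the limit point lies in $\mathbb S_+$.

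Conversely, let $N_0(\theta_0)\ne0$. If $\theta_0\in\mathbb S_+$, then \eqref{Nne} gives $\eta_\eps(\xi)\ge c\eps$ for a fixed $\xi$ and small $\eps$, so $\gamma_*=1$. If $\theta_0=(\omega,0)$, take $\xi=|\xi|\omega$. Then $|\theta-\theta_0|\le C\jx^{-1}$. By \eqref{Nne} and the Lipschitz property of $\dd$, we have $\eta_\eps(\xi)\ge c\eps\jx^2-C$ for small $r$. This is at least $1$ when $\eps=C'\jx^{-2}$, with $C'$ large and $|\xi|\to\infty$. So $s_*=2$.

If $N_0=0$ on $\mathbb S_+\cup\mathbb S_0$, then \eqref{Nzero} and compactness show that the maximum of $\dd(r,\cdot)$ over this set is $o(r)$. Being subanalytic, it is $O(r^{1/\gamma})$ for some $\gamma<1$. By \eqref{dict}, the inclusion $(1+\gamma,\gamma)\in\mathcal P$ means that
\begin{equation}\label{diag}
\dd(r,\theta)\le Cr^{1/\gamma}\quad\text{for }\theta\in\mathbb S_+,\ r\le c\,\theta_{d+1}^\gamma,
\end{equation}
so this inclusion holds.

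$4^\circ$. Suppose that \eqref{diag} holds. For small $r$, every $\theta\in\mathbb S_+\cup\mathbb S_0$ is within $Cr^{1/\gamma}$ of a direction to which \eqref{diag} applies. Since $\dd$ is Lipschitz, \eqref{diag} is equivalent to the bound $\dd\le Cr^{1/\gamma}$ on the whole closed hemisphere. As $1/\gamma\le2$, the term $O(r^2)$ in \eqref{S} does not affect this bound. Apply Lemma~\ref{holder} to the pairs $(L(\theta),N(\theta))$ with $\alpha=1-\gamma$.\qed

\subsection{Proof of Theorem~\ref{T3}}
$1^\circ$. Let $\mathcal R$ be the norm in \eqref{law}. Put $w=\cos$, $\tau=|t|/\eps$ and
$$
G(k)=\cos(\tau A(k)^{1/2})J-J\cos(\tau L(k,0)^{1/2}),\qquad k\in\R^d .
$$
The function $G$ is continuous, and the direct integral may be taken over any translate of $\Omega^*$. Hence
\begin{equation}\label{R}
\mathcal R\ge\langle k/\eps\rangle^{-\sigma}\|G(k)\|,\qquad k\in\R^d .
\end{equation}
As in Proposition~\ref{reduction}, $\mathcal R\le C\eps^\sigma+\sup_{|k|<\delta}\langle k/\eps\rangle^{-\sigma}\|G(k)\|$. Write $(k,0)=r\theta$ with $\theta\in\mathbb S_0$. The analogue of \eqref{ident} with $p=q=0$ gives, uniformly in $\tau$,
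\begin{equation}\label{G}
\|G(k)\|=e(\tau r,r,\theta)+O(r),\qquad r<\delta .
\end{equation}

\emph{The upper bound.} By the definition of $\gamma_A$, Corollary~\ref{upper} applies with $T=\tau r$ and $\rho=c(1+T)^{-\gamma}$. With $k=\eps\xi$ we get
$$
\|G(k)\|\le C\min\{1,\eps(1+|t|)^\gamma\jx^{1+\gamma}\}\le C\jx^\sigma\min\{1,\eps(1+|t|)^\gamma\}^{\sigma/(1+\gamma)} .
$$
The term $\eps^\sigma$ also does not exceed the right-hand side of \eqref{law}, so \eqref{law} follows.

\emph{The lower bound for $\gamma=1/\mu>0$.} Here $\tau\ge1/\eps_0$ is large. Put $\rho=a\tau^{-1/(1+\mu)}$, and let $(r,\theta)$ maximize $\dd$ on $[0,\rho]\times\mathbb S_0$. This is a record point with $\dd\asymp\rho^\mu$. Since $\dd\le Cr^\mu$, we have $r\asymp\rho$. For $T=\tau r$ we get $T\dd\asymp a^{1+\mu}$, with constants independent of $a$. Fix $a$ so small that $T\dd\le c_1$.

Take $T'$ from Lemma~\ref{lower} and put $r'=T'/\tau$. By \eqref{lip}, $e(\tau r',r',\theta)\ge c-Cr'$. By \eqref{G}, $\|G(k)\|\ge c/2$ for $(k,0)=r'\theta$ and large $\tau$. Finally,
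$$
|k|/\eps\le C\eps^{-1}\tau^{-1/(1+\mu)}=C(\eps|t|^\gamma)^{-1/(1+\gamma)},
$$
and \eqref{R} gives the required bound.

\emph{The lower bound for $\gamma=0$.} First we show that $d\ge2$. Suppose that $d=1$, and put $g_1=b_1^*gb_1$. For small $k\ne0$ we have $A(k)^{-1}=(D+k)^{-1}g_1^{-1}(D+k)^{-1}$. The compression of this operator to constants is $k^{-2}\overline{g_1^{-1}}=L(k,0)^{-1}$. Since $\gamma=0$, the trace of the compression equals the sum of the $n$ largest eigenvalues. So the constants form an invariant subspace. Then $g_1$ is constant and $A_1=A^0$, which is excluded.

Since $d\ge2$, the unit vectors $\omega$ with $\R\omega\cap\Gamma^*=\{0\}$ are dense. For such $\omega$, the operators $A(r\omega)$, $r\in\R$, have orthonormal eigenbases $\psi_i(r)$ and eigenvalues $E_i(r)$ that are analytic on $\R$ (see \cite[Chapter~VII, Theorem~3.9 and Remark~4.22]{K}). Moreover, $E_i(r)>0$ for $r\ne0$.

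There exist such an $\omega$, a unit eigenvector $\varphi$ of $L(\omega,0)$ with eigenvalue $v^2$, $v>0$, and an index $i$ for which
$$
(J\varphi,\psi_i(r))\not\equiv0,\qquad E_i(r)\not\equiv r^2v^2 .
$$
Otherwise $A(k)J=JL(k,0)$ for a dense set of $k\in\R^d$, hence for all $k$, and then $A_1=A^0$.

Choose a compact interval $\mathcal J\subset(0,\infty)$ on which $|(J\varphi,\psi_i(r))|\ge c$. Neither of the functions $E_i(r)^{1/2}\pm rv$ is constant on $\mathcal J$. Indeed, otherwise $E_i(r)=(a\mp rv)^2$ on $\R$ with $a\ne0$, and $E_i$ would vanish at some $r\ne0$. By the Riemann--Lebesgue lemma, the mean over $\mathcal J$ of $(\cos(\tau E_i(r)^{1/2})-\cos(\tau rv))^2$ is at least $1/2-o(1)$ as $\tau\to\infty$. So for every large $\tau$ there is $r\in\mathcal J$ with $\|G(r\omega)\|\ge c$. By \eqref{R}, $\mathcal R\ge c\eps^\sigma$.

$2^\circ$. If $\gamma_A=0$, then $\eta_\eps(\xi)=0$ for small $\eps\jx$, and the claim is clear. Let $\gamma_A=1/\mu$. For small $\eps\langle\rho\rangle$ we have
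$$
\max_{|\xi|=\rho}\eta_\eps(\xi)\asymp\eps^{-2}\Theta(\eps\rho)/\langle\rho\rangle\asymp\eps^\mu\rho^{2+\mu}/\langle\rho\rangle .
$$
This gives $(1+\gamma_A,\gamma_A)\in\mathcal P$. The choice $\rho=1$ shows that $\gamma\ge\gamma_A$ on $\mathcal P$. For $\rho=\eps^{-1/(1+\gamma_A)}$ the maximum is $\asymp1$, so $s\ge1+\gamma_A$ on $\mathcal P$.

$3^\circ$. By \eqref{Nne}, \eqref{Nzero} and compactness, $\Theta(r)=o(r^3)$ if and only if $N_0=0$ on $\mathbb S_0$. This is the first claim. The second follows from \eqref{S} and Lemma~\ref{holder} with $\alpha=1-\gamma$.\qed

\section{Layered media with a prescribed exponent}\label{S5}

\subsection{Products of exponentials}

\begin{lemma}\label{jets}
Let $Z(y)$ be a polynomial in $y\in\R^2$ whose coefficients are Hermitian $(n\times n)$-matrices, $n\ge2$. Suppose that $Z(0)=0$ and that the terms of degree at least two are traceless. For every integer $K\ge1$ there are linear functions $C_1(y),\dots,C_\nu(y)$ with Hermitian values such that
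$$
e^{-iC_\nu(y)}\cdots e^{-iC_1(y)}=e^{-iZ(y)}+O(|y|^{K+1}).
$$
\end{lemma}

\begin{proof}
Products of this form make up a group $\mathcal G$. We claim that, for every homogeneous polynomial $P$ of degree $j\ge1$ with values in $\mathfrak{su}(n)$, the group contains an element with determinant $1$ of the form $\mathbf 1_n+P(y)+O(|y|^{j+1})$. For $j=1$ take $e^{P}$. The group commutator of elements corresponding to $P$ and to a linear $P'$ corresponds to $[P,P']$. Products correspond to sums. Since commutators span $\mathfrak{su}(n)$, the claim follows by induction.

Let $Z_1$ be the linear part of $Z$, and put $Y_1=e^{-iZ_1}$. Suppose that $Y_j\in\mathcal G$ has the same determinant as $e^{-iZ}$, and that $Y_j^{-1}e^{-iZ}=\mathbf 1_n+P+O(|y|^{j+2})$ with $P$ homogeneous of degree $j+1$. This is true for $j=1$. The left-hand side lies in $SU(n)$, so $P$ takes values in $\mathfrak{su}(n)$. Multiplying $Y_j$ on the right by the element corresponding to $P$, we obtain $Y_{j+1}$. The element $Y_K$ is the required product.
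\end{proof}

\subsection{The band functions of a layered medium}
Let $\Gamma=\mathbb Z^3$, $k=(k_1,y)$ and $\D'=(D_2,D_3)$. Given $C_1,\dots,C_\nu$, let $C(x_1;y)$ be $1$-periodic in $x_1$ and equal to $\nu C_j(y)$ for $(j-1)/\nu<x_1<j/\nu$. Let $A_1$ be generated by the form
$$
\int_{\R^3}\bigl(|D_1u+C(x_1;\D')u|^2+|\D'u|^2\bigr)\,dx .
$$
Then $A_1=-\operatorname{div}g\nabla$, where $g=G^*G$ and $G(x_1)$ is a bounded block triangular matrix with identity blocks on the diagonal. So $A_1$ belongs to our class.

Separate the Fourier modes in $x_2$, $x_3$. For small $k$, we have $A(k)\ge\pi^2$ on the nonzero modes. On the zero mode,
$$
A(k)=(D_1+k_1+C(x_1;y))^2+|y|^2 .
$$
For small $y$ write $e^{-iC_\nu(y)}\cdots e^{-iC_1(y)}=e^{-i\widetilde Z(y)}$, where $\widetilde Z$ is Hermitian and analytic and $\widetilde Z(0)=0$. The monodromy matrix of the equation $(D_1+k_1+C)u=\lambda u$ is $e^{i(\lambda-k_1-\widetilde Z(y))}$. Hence the first $n$ eigenvalues of $A(k)$ are those of the matrix
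$$
(k_1+\widetilde Z(y))^2+|y|^2 .
$$
Letting $k\to0$ along rays, we see that the eigenvalues of $L(k,0)$ are those of $(k_1+Z_1(y))^2+|y|^2$, where $Z_1$ is the linear part of $\widetilde Z$.

The two ordered lists of eigenvalues differ by at most $C|k|\dist(\widetilde Z(y),Z_1(y))$. If $k_1=K_0|y|$ with a large constant $K_0$, then $k_1+\widetilde Z$ and $k_1+Z_1$ are at least $|y|$, and the lists differ by at least $|y|\dist(\widetilde Z(y),Z_1(y))$. Therefore, for every $\mu>0$,
\begin{equation}\label{layer}
\Theta(r)=O(r^{2+\mu})\iff\dist(\widetilde Z(y),Z_1(y))=O(|y|^{1+\mu}).
\end{equation}

\subsection{Proof of Theorem~\ref{T4}}
For $\gamma=0$ take $n=1$, $\nu=2$ and $C_1\ne C_2$. Then $\widetilde Z=Z_1$, so $\gamma_A=0$. The matrix $g$ is real, symmetric and not constant, so $A_1\ne A^0$.

Let $\mu=1/\gamma\ge1$. By \eqref{layer} and Lemma~\ref{jets} with $K\ge\mu+1$, for complex coefficients it suffices to find a polynomial $Z$ as in that lemma such that $\dist(Z(y),Z_1(y))$ is $O(|y|^{1+\mu})$, but is not $O(|y|^{1+\mu'})$ for any $\mu'>\mu$. If $\mu$ is an integer, take $Z(y)=y_1^{1+\mu}\operatorname{diag}(1,-1)$.

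Otherwise let $l$ be the integer part of $\mu$, so that $l<\mu<2l$. Write
$$
\alpha=1-l/\mu=j/M\in(0,1/2)
$$
with positive integers $j$ and $M$. In $\CC^M$, with basis $e_0,\dots,e_{M-1}$, consider the symmetric matrix $T(y)$ with entries
$$
T_{ii'}=y_1\ \text{ if }i+i'=M-1,\qquad T_{ii'}=-y_2\ \text{ if }i+i'=M,
$$
the other entries being zero. Add one more basis vector $e_*$ and put
$$
X(y)=0\oplus T(y),\qquad V(y)=y_2^{l+1}(e_*e_j^*+e_je_*^*),\qquad Z=X+V .
$$
We show that the pairs $(X(y),V(y))$, $|y|=1$, satisfy condition $2^\circ$ of Lemma~\ref{holder} with the exponent $\alpha$, and with no larger exponent.

We have $\det T=\pm y_1^M$. If $y_1=0$, the kernel of $X$ is spanned by $e_*$ and $e_0$, and the other eigenvalues are $\pm1$. The form of $V$ vanishes on this kernel because $j\ge1$. If $y_1\ne0$, the only nonzero matrix elements of $V$ are those between $e_*$, which has eigenvalue $0$, and the unit eigenvectors $\varphi$ of $T$. Their moduli are $|y_2|^{l+1}|\langle\varphi,e_j\rangle|$.

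Only small eigenvalues of $T$ matter, and they occur only when $x=y_1/y_2$ is small. For small $x$ there is exactly one small eigenvalue $\lambda$, and the determinant gives $|\lambda|\asymp|x|^M$. The vector $v=(1,x,\dots,x^{M-1})$ satisfies $Tv=y_2x^Me_0$. So its component orthogonal to the corresponding eigenvector $\varphi$ is $O(|x|^M)$. Consequently
$$
|\langle\varphi,e_j\rangle|\asymp|x|^j\asymp|\lambda|^\alpha,
$$
as claimed.

By Lemma~\ref{holder}, $\max_{|y|=1}\dist(X+\rho V,X)$ is $O(\rho^{\mu/l})$, and the power cannot be increased. Since $Z(ry)=r(X(y)+r^lV(y))$, the polynomial $Z$ has the required property.

It remains to make the coefficients real. Identify $\CC^n$ with $\R^{2n}$. This gives a system with a real symmetric matrix $g$. By a constant unitary change of the unknowns, its complexification is the orthogonal sum of $A_\eps$ and the complex conjugate of $A_\eps$. The norm in \eqref{law} is the same for this sum as for $A_\eps$. By Theorem~\ref{T3}($1^\circ$), this norm determines $\gamma_A$, so the exponent is unchanged.\qed

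\medskip
For instance, $\mu=3/2$ gives $l=j=1$ and $M=3$. For the resulting complex $4\times4$ system, $N_0=0$ on $\mathbb S_0$, and the error for the cosine is $O(\eps(1+|t|)^{2/3})$ in the $(H^{5/3}\to L_2)$-norm. Neither $5/3$ nor $2/3$ can be lowered.

\begin{thebibliography}{99}
\bibitem{ALR} G.~Allaire, A.~Lamacz, J.~Rauch, \emph{Crime pays; homogenized wave equations for long times}, arXiv:1803.09455.
\bibitem{BG} A.~Benoit, A.~Gloria, \emph{Long-time homogenization and asymptotic ballistic transport of classical waves}, arXiv:1701.08600.
\bibitem{BM} E.~Bierstone, P.~D.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.
\bibitem{BSu} M.~Sh.~Birman, T.~A.~Suslina, \emph{Second order periodic differential operators. Threshold properties and homogenization}, Algebra i Analiz \textbf{15} (2003), no.~5, 1--108.
\bibitem{BSu05} M.~Sh.~Birman, T.~A.~Suslina, \emph{Homogenization with corrector term for periodic elliptic differential operators}, Algebra i Analiz \textbf{17} (2005), no.~6, 1--104.
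\bibitem{BSu08} M.~Sh.~Birman, T.~A.~Suslina, \emph{Operator error estimates in the homogenization problem for nonstationary periodic equations}, Algebra i Analiz \textbf{20} (2008), no.~6, 30--107.
\bibitem{DLS} T.~Dohnal, A.~Lamacz, B.~Schweizer, \emph{Bloch-wave homogenization on large time scales and dispersive effective wave equations}, arXiv:1302.4865.
\bibitem{D} M.~A.~Dorodnyi, \emph{Homogenization of the periodic Schr\"odinger-type equations with the lower order terms}, Algebra i Analiz \textbf{31} (2019), no.~6, 122--196.
\bibitem{D2} M.~A.~Dorodnyi, \emph{Operator error estimates for homogenization of the nonstationary Schr\"odinger-type equations: sharpness of the results}, arXiv:2005.06516.
\bibitem{DSu18} M.~A.~Dorodnyi, T.~A.~Suslina, \emph{Spectral approach to homogenization of hyperbolic equations with periodic coefficients}, J. Differential Equations \textbf{264} (2018), 7463--7522; arXiv:1708.00859.
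\bibitem{DSu20} M.~A.~Dorodnyi, T.~A.~Suslina, \emph{Homogenization of hyperbolic equations with periodic coefficients in $\R^d$: sharpness of the results}, St. Petersburg Math. J. \textbf{32} (2021), 605--703; arXiv:2007.13177.
\bibitem{DSu23} M.~A.~Dorodnyi, T.~A.~Suslina, \emph{Homogenization of hyperbolic equations: operator estimates with correctors taken into account}, Funktsional. Anal. i Prilozhen. \textbf{57} (2023), no.~4.
\bibitem{DM} L.~van den Dries, C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.
\bibitem{FY} J.-P.~Fran\c{c}oise, Y.~Yomdin, \emph{Bernstein inequalities and applications to analytic geometry and differential equations}, J. Funct. Anal. \textbf{146} (1997), 185--205.
\bibitem{K} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, Berlin, 1976.
\bibitem{M} Yu.~M.~Meshkova, \emph{Variations on the theme of the Trotter-Kato theorem for homogenization of periodic hyperbolic systems}, arXiv:1904.02781.
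\bibitem{M2} Yu.~M.~Meshkova, \emph{On operator error estimates for homogenization of hyperbolic systems with periodic coefficients}, J. Spectr. Theory \textbf{11} (2021), 587--660.
\bibitem{SuAA} T.~A.~Suslina, \emph{Homogenization in the Sobolev class $H^1(\R^d)$ for second order periodic elliptic operators with the inclusion of first order terms}, Algebra i Analiz \textbf{22} (2010), no.~1, 108--222.
\bibitem{Su17} T.~A.~Suslina, \emph{Homogenization of nonstationary Schr\"odinger type equations with periodic coefficients}, arXiv:1508.07641.
\end{thebibliography}
\end{document}
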